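# Lorentz violation in forbidden electron capture and first direct limits on $\chi_i^{0l}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorentz violation in the charged weak current is described by a tensor $\chi^{\mu\nu}$. Its effect on orbital electron capture has been calculated for allowed $K$ capture, and its components $\chi_i^{0l}$ have had no direct limit. We derive the capture rate in closed form for unique transitions of any forbiddenness, from any subshell, and for any axial nuclear orientation, with Dirac electron wave functions. The recoil asymmetries exceed the allowed ones by factors of about 20 to 600. Applied to unique first-forbidden $\beta$ decay, the same calculation shows that Coulomb phases make the electron anisotropy of an *unpolarized* source linear in $\chi_i^{0l}$. Existing $^{90}$Y data then limit all three components, taken without cancellations, to about $10^{-7}$ or less.

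*Introduction.*—A broad class of Lorentz-violating weak interactions is obtained by replacing the metric that contracts the hadron and lepton currents by $g^{\mu\nu}+\chi^{\mu\nu}$ [1]. For a momentum-independent correction to the $W$ propagator, $\chi=\chi_r+i\chi_i$ is Hermitian and traceless and has 15 real parameters. These are related to coefficients of the Standard Model Extension [2].

The best direct limits, $10^{-6}$–$10^{-8}$, are due to Noordmans, Wilschut, and Timmermans [3]. They found that forbidden $\beta$ decays enhance the signal by $\alpha Z/pR$, and they reinterpreted two earlier experiments [4,5]. The three parameters $\chi_i^{0l}=-\chi_i^{l0}$ do not occur in their rate. To reach these, Vos, Wilschut, and Timmermans derived the rate for allowed $K$ capture and proposed a spin-recoil correlation experiment [6]. Later work lists $\chi_i^{0l}$ as unconstrained [7], and the subsequent $^{20}$Na measurement [8] probes other components. Indirect bounds of order $10^{-16}$ on related Higgs-sector coefficients have been inferred from loop corrections to the photon propagator [9]; their validity is discussed in Ref. [10]. To our knowledge there is no direct limit.

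In this paper we first derive the capture rate for all unique transitions, which contains the Gamow-Teller result of Ref. [6] as its lowest case. We also derive the corresponding $\beta$-decay rate with the Coulomb phases retained. That such phases generate correlations odd under motion reversal is long known [11]; here they expose $\chi_i^{0l}$. We then discuss observables and isotopes, and extract limits from published data.

*Decay rate.*—We use the interaction of Refs. [1,3],

$$
\mathcal H=(g^{\mu\nu}+\chi^{\mu\nu})\,[\bar\psi_p\gamma_\mu(C_V+C_A\gamma_5)\psi_n]\,[\bar\psi_e\gamma_\nu(1-\gamma_5)\psi_\nu]+\text{H.c.}\tag{1}
$$

Repeated Latin indices are summed over space directions. We write $\tilde\chi^l=\epsilon^{ljk}\chi^{jk}$ and, for a unit vector $\hat{\mathbf n}$, $\chi^{\langle nn\rangle}=\chi^{jk}\hat n^j\hat n^k-\chi^{jj}/3$. The neutrino has momentum $\mathbf k$ and energy $q$, the electron mass is $m$, and the nuclear radius is $R$. We work to first order in $\chi$ and, as is usual for unique transitions [12,13], to leading order in the nucleon velocity and in the lepton momenta times $R$.

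A unique transition $I\to I'$ has $|I-I'|=L$ and parity change $(-1)^{L-1}$. At this order only the nuclear spin current contributes. In Eq. (1) it multiplies the two-component lepton current $\psi_e^\dagger(\sigma^j-X^j)\psi_\nu$, where the fields are left-chiral and

$$
X^j=\chi^{j0}+\chi^{jk}\sigma^k .\tag{2}
$$

Capture proceeds through the conjugate current. The relevant transition spin density is $\varrho(r)\,t^{jj_2\ldots j_L}r^{j_2}\cdots r^{j_L}$, with $\varrho$ real and $t$ symmetric and traceless.

It suffices to treat $t=\mathbf e\otimes\cdots\otimes\mathbf e$, where $\mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$ in a frame whose third axis is $\hat{\mathbf s}$. This is the spin-$L$ coherent state along $\hat{\mathbf s}$, and every density matrix is a linear combination of projectors on such states [14]. For populations $f_\mu$ of the nuclear sublevels along $\hat{\mathbf I}$, the weight is

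$$
w(\hat{\mathbf s})=\sum_{J=0}^{2L}(2J+1)\,w_J P_J(\hat{\mathbf s}\cdot\hat{\mathbf I}),\qquad
w_J=\sum_{\mu,M}f_\mu\,\langle I'\,\mu{-}M,LM|I\mu\rangle^2\,\frac{\langle LM,J0|LM\rangle}{\langle LL,J0|LL\rangle}.\tag{3}
$$

Equation (3) follows by matching the expectation values of all multipole operators. An unpolarized source has $w=1$. For a fully polarized source with $I'=I-L$, one may simply set $\hat{\mathbf s}=\hat{\mathbf I}$.

Consider an electron of energy $E$ and Dirac quantum number $\kappa$ in the potential $-V(r)$, and let $a=|\kappa|$. Up to a constant, the left-chiral part of its wave function is

$$
\psi_e=[G_\kappa(r)-iH_\kappa(r)\,\boldsymbol\sigma\cdot\mathbf r]\;r^{a-1}\Omega_{-a,\mu_e}(\hat{\mathbf r}),\qquad
(r^{2a+1}H_\kappa)'=(E+V+m\,\mathrm{sgn}\,\kappa)\,r^{2a}G_\kappa .\tag{4}
$$

Here $\Omega$ is a spinor harmonic, $G_\kappa$ and $H_\kappa$ are real, and the second relation is one of the radial Dirac equations. Let $\langle\cdots\rangle$ denote the radial average with weight $\varrho\,r^{2L}$, and define

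$$
\alpha_\kappa=\langle G_\kappa\rangle,\qquad U_\kappa=(2a+1)\,\langle H_\kappa\rangle/\langle G_\kappa\rangle .\tag{5}
$$

These definitions involve no expansion in $\alpha Z$. For numerical estimates we take $G_\kappa$ constant in Eq. (4), which gives $U_{\mp1}=E\mp m+\bar V$ with $\bar V=\langle3r^{-3}\!\int_0^rVr'^2dr'\rangle$. For a uniformly charged nucleus the averaged function is $(\alpha Z/R)(3/2-3r^2/10R^2)$ at $r\le R$, and it exceeds $\alpha Z/R$ out to $r=1.3R$. We use its surface value, $\bar V=1.2\,\alpha Z/R$, with $R=1.2A^{1/3}$ fm.

Because $(\mathbf e\cdot\mathbf r)^{L-1}$ is harmonic, its angular integral against a polynomial of degree $L-1$ is proportional to $(\mathbf e\cdot\nabla)^{L-1}$ acting on that polynomial. Lower degrees give zero. We apply this to the product of Eq. (4) and the neutrino wave $v^\dagger e^{-i\mathbf k\cdot\mathbf r}$, where $\boldsymbol\sigma\cdot\hat{\mathbf k}\,v=-v$. With $S=\mathbf e\cdot\boldsymbol\sigma$ and $\zeta=\mathbf e\cdot\hat{\mathbf k}$, the Leibniz rule gives

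$$
\mathcal M\propto\zeta^{\ell-1}\,v^\dagger\,(S-e^jX^{j\dagger})\,(\zeta+\eta S)\,\phi,\qquad
\ell=L-a,\qquad \eta=\frac{\ell\,U_\kappa}{(2a+1)\,q},\tag{6}
$$

where $\phi=(\mathbf e\cdot\nabla)^{a-1}r^{a-1}\Omega_{-a,\mu_e}$. Subshells with $a>L$ do not contribute at this order. Since $S^2=0$, the large parameter $\eta$ drops out of the standard amplitude but multiplies $\chi$.

The spinor $\phi$ is nonzero for at most two values of $\mu_e$. It has spin down along $\hat{\mathbf s}$ for one and spin up for the other. The latter is annihilated by $S$ and contributes only at order $\chi^2$.

Write $e^jX^{j\dagger}=x_0+\mathbf x\cdot\boldsymbol\sigma$ and $c=\hat{\mathbf k}\cdot\hat{\mathbf s}$. The components of $v$ satisfy $|v_\uparrow|^2=(1-c)/2$ and $v_\downarrow^*/v_\uparrow^*=-\sqrt2\,\zeta^*/(1-c)$. For spin-down $\phi$, Eq. (6) becomes

$$
\mathcal M\propto\zeta^\ell v_\uparrow^*\left[1-\mathbf x\cdot\mathbf e^*+\frac{\zeta^*(x_0-\mathbf x\cdot\hat{\mathbf s})}{1-c}-\frac\eta\zeta\left(x_0+\mathbf x\cdot\hat{\mathbf s}-\frac{2\zeta^*\,\mathbf x\cdot\mathbf e}{1-c}\right)\right].\tag{7}
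$$

We square this using $2e^je^{*k}=\delta^{jk}-\hat s^j\hat s^k-i\epsilon^{jkl}\hat s^l$ and $2|\zeta|^2=1-c^2$, and define

$$
\mathbf u=2\zeta\,\mathbf e^*=\hat{\mathbf k}-c\,\hat{\mathbf s}+i\,\hat{\mathbf k}\times\hat{\mathbf s}.
$$

For a filled subshell with standard capture rate $W^0$, the result is

$$
dW=W^0\,\frac{d\Omega_\nu}{4\pi}\,\frac{(2\ell+1)!!}{(2\ell)!!}\int\frac{d\Omega_s}{4\pi}\,w(\hat{\mathbf s})\,(1-c^2)^\ell\,\mathcal F,\tag{8a}
$$

$$
\begin{aligned}
\mathcal F={}&(1-c)\left(1-\tfrac23\chi_r^{jj}+\chi_r^{\langle ss\rangle}+\tilde\chi_i^l\hat s^l\right)+\mathrm{Re}\left[u^j(\chi^{j0}-\chi^{jk}\hat s^k)\right]\\
&-\frac{2\eta}{1+c}\,\mathrm{Re}\left[u^j(\chi^{j0}+\chi^{jk}\hat s^k)-\frac{u^ju^k\chi^{jk}}{1-c}\right].
\end{aligned}\tag{8b}
$$

This holds for arbitrary complex $\chi$. For $L=1$ one has $\ell=\eta=0$, and in the notation of Ref. [6], $w_1=\Lambda^{(1)}$ and $w_2=3\Lambda^{(2)}$. With $\chi^{jj}=\chi^{00}$, Eq. (8) then reproduces the pure Gamow-Teller case of Eqs. (2) and (3) of that paper.

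In $\beta^-$ decay the electron is in a scattering state of momentum $\mathbf p$ and velocity $\beta=p/E$. Its partial waves interfere, and each carries a phase shift $\delta_\kappa$. Define

$$
N_a^2=\alpha_{-a}^2+\alpha_a^2,\qquad \lambda=\frac{9N_2^2}{p^2N_1^2},\qquad
K_\mp=\frac{\alpha_{\mp1}\alpha_{\mp2}}{N_1N_2}\,e^{i(\delta_{\mp1}-\delta_{\mp2})},\qquad K=K_-+K_+ .\tag{9}
$$

For an unpolarized $L=2$ transition and Hermitian $\chi$, we show in the Appendix that

$$
\frac{dW}{dE\,d\Omega_e}\propto pEq^2F(Z,E)\left[\mathcal N\left(1-\tfrac23\chi_r^{jj}\right)+\mathbf d\cdot\hat{\mathbf p}+c_2\,\chi_r^{\langle pp\rangle}\right],\tag{10}
$$

where $F$ is the Fermi function, $\mathcal N=q^2+\lambda p^2$, and $c_2$ is given in the Appendix. The dipole is

$$
d^l=c_r\left(\chi_r^{l0}+\tfrac12\tilde\chi_i^l\right)+c_t\,\tilde\chi_i^l-c_i\,\chi_i^{l0},\tag{11}
$$

with

$$
\begin{aligned}
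c_i&=\mathrm{Im}\,\mathcal C,\qquad c_r=\mathrm{Re}\,\mathcal C+\beta\left(\tfrac23q^2+\tfrac2{15}\lambda p^2\right),\\
c_t&=\beta\left(\tfrac13q^2+\tfrac15\lambda p^2\right)-\tfrac23pq\sqrt\lambda\;\mathrm{Re}\,K,\\
\mathcal C&=\tfrac23p\sqrt\lambda\,\left[(U_{-1}+q)K_-+(U_1+q)K_+\right].
\end{aligned}\tag{12}
$$

To compare with Ref. [3], set $\lambda=K=1$ and keep only the terms proportional to $\bar V$, with $\bar V=3\alpha Z/2R$. This gives $c_r=p\,\alpha Z/R$, $c_2=\tfrac3{10}\beta p\,\alpha Z/R$, and $c_i=0$, as in Eq. (7) of that paper. We find the opposite relative sign for $\tilde\chi_i$, which does not affect the limits below.

The new term is $c_i$. To first order in $\alpha Z$,

$$
\arg K=\alpha Z\,\frac{3E^2+m^2}{4pE},\tag{13}
$$

which remains finite at high energy.

*Observables.*—We consider the three capture observables of Ref. [6] and one in $\beta$ decay.

(*i*) *Lifetime.* The terms with $\mathbf u$ vanish on integration over the azimuth of $\hat{\mathbf k}$ about $\hat{\mathbf s}$. Hence

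$$
W/W^0=1-\tfrac23\chi_r^{jj}+w_1\,\tilde\chi_i^l\hat I^l+w_2\,\chi_r^{\langle II\rangle}\tag{14}
$$

for every subshell and every $L$. Forbiddenness does not enhance a lifetime asymmetry.

(*ii*) *Recoil from an unpolarized source.* Let $Q^{jk}=(3\hat k^j\hat k^k-\delta^{jk})/2$. Averaging $\hat{\mathbf s}$ about $\hat{\mathbf k}$ gives

$$
\mathbf u\to(1-c^2)\hat{\mathbf k},\qquad u^j\hat s^k\to(1-c^2)\left(cQ^{jk}-\tfrac i2\epsilon^{jkl}\hat k^l\right),\qquad u^ju^k\to(1-c^2)^2Q^{jk}.
$$

With weight $(1-c^2)^\ell$, the mean of $c^2$ is $1/(2\ell+3)$. Therefore

$$
\begin{aligned}
\frac{4\pi}{W^0}\frac{dW}{d\Omega_\nu}={}&1-\tfrac23\chi_r^{jj}
+\left[\left(\frac{2\ell+2}{2\ell+3}-2\eta\right)\chi_r^{l0}-\left(\frac{\ell+2}{2\ell+3}+\eta\right)\tilde\chi_i^l\right]\hat k^l\\
&+\left(3\eta-\frac{\ell}{2\ell+3}\right)\chi_r^{\langle kk\rangle}.
\end{aligned}\tag{15}
$$

The nucleus recoils along $-\hat{\mathbf k}$. The dipole is enhanced by $\eta$. The quadrupole, which is absent in allowed capture, gives access to $\chi_r^{jk}$ without polarization.

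(*iii*) *Spin-recoil correlation.* Inserting the $J=1$ term of Eq. (3), we find that $\chi_i^{l0}$ adds to the right-hand side of Eq. (15) the term

$$
\mathcal G\,w_1\,\chi_i^{l0}\,(\hat{\mathbf k}\times\hat{\mathbf I})^l,\qquad \mathcal G=3\eta-\frac{3\ell+3}{2\ell+3}.\tag{16}
$$

The coefficient of $\chi_r^{l0}$ in Eq. (15) is $-2\mathcal G/3$. Allowed capture has $\mathcal G=-1$, so $|\mathcal G|$ is the gain for both observables.

(*iv*) *Electron anisotropy.* Equation (15) does not contain $\chi_i^{l0}$, because a bound electron supplies no relative phase. Equation (11) does contain it, since the standard $a=2$ wave interferes with the Lorentz-violating $a=1$ wave. Neither polarization nor recoil detection is then needed.

*Isotopes.*—Table I lists three unique first-forbidden capture isotopes. At equal polarization, a given statistical precision requires $\mathcal G^2$ times fewer captures than in an allowed transition. The curie-year considered in Ref. [6] thus corresponds to about 3 mCi-year of $K$ captures in $^{41}$Ca, or 0.5 mCi-year in $^{81}$Kr.

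This gain is per decay. The long half-lives require more source atoms than for $^{37}$Ar, and we have not assessed the feasibility of recoil detection. In $^{205}$Pb the subshell must also be identified, since capture from $p_{3/2}$ states has $\eta=0$.

**Table I.** Capture with $L=2$ and $a=\ell=1$. The last two columns are estimates with $\bar V=1.2\,\alpha Z/R$.

| Isotope | $t_{1/2}$ [s] | Transition | Shell | $q$ [keV] | $\eta$ | $\mathcal G$ |
|---|---|---|---|---|---|---|
| $^{41}$Ca | $3\times10^{12}$ | $7/2^-\to3/2^+$ | $K$ | 418 | 6.7 | 19 |
| $^{81}$Kr | $7\times10^{12}$ | $7/2^+\to3/2^-$ | $K$ | 267 | 15 | 44 |
| $^{205}$Pb | $5.5\times10^{14}$ | $5/2^-\to1/2^+$ | $L_1$ | 35 | 190 | 570 |

Table II evaluates Eq. (12) for the two unique $\beta$ emitters used in Refs. [4,5]. Their kinetic endpoints are $T_0=2.28$ MeV for $^{90}$Y and $0.514$ MeV for $^{137}$Cs.

**Table II.** Dipole coefficients at electron kinetic energy $T$, with $\bar V=1.2\,\alpha Z/R$ and $Z$ the daughter charge.

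| Isotope | $T$ [MeV] | $\lambda$ | $\mathrm{Im}\,K$ | $c_r/\mathcal N$ | $c_i/c_r$ | $c_t/c_r$ |
|---|---|---|---|---|---|---|
| $^{90}$Y | 0.5 | 0.91 | 0.31 | 2.6 | 0.26 | 0.009 |
| | 1.0 | 0.91 | 0.28 | 4.2 | 0.26 | −0.017 |
| | 1.5 | 0.92 | 0.27 | 4.8 | 0.27 | −0.003 |
| | 2.0 | 0.92 | 0.26 | 4.3 | 0.27 | 0.028 |
| $^{137}$Cs | 0.1 | 1.00 | 0.65 | 9.9 | 0.85 | −0.009 |
| | 0.3 | 0.84 | 0.50 | 14.5 | 0.57 | −0.001 |
| | 0.5 | 0.83 | 0.45 | 12.4 | 0.50 | 0.013 |

*Limits.*—Newman and Wiesner searched for an anisotropy in the electron current from $^{90}$Y [4]. In Ref. [3] their data were fitted with the shape factor $p^2+q^2$ and the dipole term $\tfrac12p(\alpha Z/R)\,\mathbf b\cdot\hat{\mathbf p}$. Both were integrated with weight $\omega=pEq^2F$ over the upper 23.4% of the spectrum and folded with the angular acceptance. In the Sun-centered frame, the result at 95% C.L. is

$$
-6\times10^{-9}<b^Z<2\times10^{-8},\qquad\left[(b^X)^2+(b^Y)^2\right]^{1/2}<4\times10^{-8}.\tag{17}
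$$

Following the convention of Ref. [3], we set the other coefficients to zero. The term $\chi_i^{l0}\hat p^l$ has the same angular dependence as $\mathbf b\cdot\hat{\mathbf p}$, so the angular folding and the rotation between frames are unchanged. Equation (17) therefore applies with

$$
b^l=-2\mathcal R\,\chi_i^{l0},\qquad
\mathcal R=\frac{\int\omega\,c_i\,dE}{\int\omega\,p\,(\alpha Z/R)\,dE}\;\frac{\int\omega\,(p^2+q^2)\,dE}{\int\omega\,\mathcal N\,dE}.\tag{18}
$$

Table II gives $\mathcal R\simeq0.27$. For the limits we use a lower bound that holds for any energy acceptance within $T\ge0.5$ MeV, a range that amply covers the one used in Ref. [3].

In this range $0.90<\lambda<0.93$, so the second factor in Eq. (18) exceeds one. The Appendix shows that $\mathrm{Im}\,K_\pm>0$ and $\mathrm{Im}\,K>0.25$. Also $U_{\mp1}+q\ge T_0+\bar V$. The only nuclear-structure input is $\bar V$, for which we assume $\bar V\ge\alpha Z/R=10.7$ MeV. This is two thirds of the value implicit in Ref. [3]. It follows that

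$$
\mathcal R>\tfrac23\,\sqrt{0.90}\times0.25\times\frac{2.28+10.7}{10.7}>0.19 .\tag{19}
$$

The neglected recoil, finite-size, and screening corrections are expected at the level of several percent, well within the margin between 0.27 and 0.19. At 95% C.L. we obtain

$$
\boxed{\;|\chi_i^{TZ}|<6\times10^{-8},\qquad\left[(\chi_i^{TX})^2+(\chi_i^{TY})^2\right]^{1/2}<1.1\times10^{-7}.\;}\tag{20}
$$

In the Standard Model Extension, $\chi^{\mu\nu}=-k_{\phi\phi}^{\mu\nu}-ik_{\phi W}^{\mu\nu}/2g$ [1]. Equation (20) then applies to the time-space components of the antisymmetric part $k_{\phi\phi}^A$, or to those of $k_{\phi W}/2g$.

The $^{90}$Y dipole fixes only one combination of the three vectors in Eq. (11), so Eq. (20) could be evaded by a cancellation. A second isotope separates $\chi_i^{l0}$ from $\chi_r^{l0}$, because $c_i/c_r$ is at least 0.5 for $^{137}$Cs but only 0.27 for $^{90}$Y.

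As an estimate, take Ullman's limit of $3\times10^{-5}$ [5], as quoted in Ref. [3], to apply to the undiluted equatorial dipole of the unique $^{137}$Cs branch above 0.1 MeV. Up to the endpoints, $|c_t/c_r|$ stays below about 0.05 for $^{90}$Y and 0.015 for $^{137}$Cs. Eliminating $\chi_r^{l0}$ between the two isotopes then gives, for the equatorial components,

$$
|\chi_i^{l0}|\lesssim1.3\times10^{-5}+0.3\,|\tilde\chi_i^l|.
$$

The $^{20}$Na experiment limits these components of $\tilde\chi_i$ at the $10^{-4}$ level [8], so a cancellation should not allow values much above $10^{-4}$. We assign no confidence level to this estimate, which would require the acceptance of Ref. [5].

*Conclusions.*—Equation (8) extends the Lorentz-violating capture rate to all unique transitions, subshells, and axial orientations. Lifetime asymmetries are not enhanced, whereas recoil asymmetries grow by one to almost three orders of magnitude. Non-unique transitions, which involve several nuclear matrix elements, are not covered.

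In forbidden $\beta$ decay the Coulomb phase makes the electron anisotropy sensitive to $\chi_i^{0l}$. This yields the first direct limits on these parameters, Eq. (20), without a new experiment. Together with Ref. [3], all 15 parameters are now limited, one at a time, to a few parts in $10^6$ or better. A measurement of Eq. (16) would remain useful as an independent determination.

*Appendix.*—We derive Eqs. (10)–(13). The outgoing electron with helicity $h=\pm1$ and spinor $\xi_h$ has the wave function

$$
4\pi\sum_{\kappa,\mu_e}i^{\,l_\kappa}e^{-i\delta_\kappa}\left[\Omega_{\kappa\mu_e}^\dagger(\hat{\mathbf p})\,\xi_h\right]\psi_{\kappa\mu_e}.
$$

The left-chiral part of $\psi_{\kappa\mu_e}$ is Eq. (4), multiplied by $-i$ when $\kappa>0$. We use $\Omega_{a\mu_e}=-\boldsymbol\sigma\cdot\hat{\mathbf r}\,\Omega_{-a\mu_e}$ and

$$
4\pi\sum_{\mu_e}\Omega_{-2\mu_e}(\hat{\mathbf r})\,\Omega^\dagger_{-2\mu_e}(\hat{\mathbf p})=3\,\hat{\mathbf r}\cdot\hat{\mathbf p}-(\boldsymbol\sigma\cdot\hat{\mathbf r})(\boldsymbol\sigma\cdot\hat{\mathbf p}).
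$$

With the radial functions replaced by their averages, the terms through degree one are $(A+iB\,\mathbf p\cdot\mathbf r-iD\,\boldsymbol\sigma\cdot\mathbf r)\xi_h$. In terms of $z_\kappa=\alpha_\kappa e^{-i\delta_\kappa}$,

$$
A=z_{-1}-hz_1,\qquad pB=3(z_{-2}-hz_2),\qquad 3D=U_{-1}z_{-1}-hU_1z_1+hpB .\tag{A1}
$$

For a free electron these give $B=A$ and $D=0$, as required. With $X=e^jX^j$, the amplitude is

$$
\mathcal M\propto\xi_h^\dagger\,(A^*\,\mathbf e\cdot\mathbf k+B^*\,\mathbf e\cdot\mathbf p-D^*S)(S-X)\,v .
$$

The average over the antineutrino direction gives $vv^\dagger\to1/2$, $\mathbf k\,vv^\dagger\to-q\boldsymbol\sigma/6$, and $k^jk^l\,vv^\dagger\to q^2\delta^{jl}/6$. Using $S^2=0$, we find that $6|\mathcal M|^2$ becomes the real part of the expectation value in $\xi_h$ of

$$
\left(q^2|A|^2+3|B|^2|\mathbf e\cdot\mathbf p|^2\right)(S-2X)S^\dagger+(\mathbf e^*\!\cdot\mathbf p)\left(2qA^*B\,XSS^\dagger+6D^*B\,SXS^\dagger\right).\tag{A2}
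$$

The average over $\hat{\mathbf s}$ follows from

$$
e^je^ke^{*l}e^{*n}\to\tfrac1{10}\left(\delta^{jl}\delta^{kn}+\delta^{jn}\delta^{kl}\right)-\tfrac1{15}\delta^{jk}\delta^{ln}.
$$

It gives $SS^\dagger\to1$ and $3|\mathbf e\cdot\hat{\mathbf p}|^2SS^\dagger\to1$. Writing $\chi^{p0}=\chi^{l0}\hat p^l$ and $\tilde\chi^p=\tilde\chi^l\hat p^l$, the remaining expectation values are

$$
\begin{aligned}
3XS^\dagger&\to\chi^{jj}+h(\chi^{p0}-i\tilde\chi^p),\\
3|\mathbf e\cdot\hat{\mathbf p}|^2XS^\dagger&\to\tfrac13\chi^{jj}+\tfrac1{10}\chi^{\langle pp\rangle}+\tfrac h{10}(4\chi^{p0}-3i\tilde\chi^p),\\
3(\mathbf e^*\!\cdot\hat{\mathbf p})XSS^\dagger&\to\chi^{p0}+\tfrac i2\tilde\chi^p+\tfrac{3h}2\chi^{\langle pp\rangle},\\
3(\mathbf e^*\!\cdot\hat{\mathbf p})SXS^\dagger&\to\chi^{p0}-\tfrac i2\tilde\chi^p-\tfrac{3h}{10}\chi^{\langle pp\rangle}.
\end{aligned}\tag{A3}
$$

We use the standard point-Coulomb phases and the standard amplitudes at $r=R$ [12,15]. Let $\gamma_a=(a^2-\alpha^2Z^2)^{1/2}$, $y=\alpha ZE/p$, and $y'=\alpha Zm/p$. Then

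$$
e^{2i\delta_{\mp a}}=(a\pm iy')\,\frac{\Gamma(\gamma_a-iy)}{\Gamma(\gamma_a+1+iy)}\,e^{i\pi(a-\gamma_a)},\qquad
\frac{\alpha_{\mp a}^2}{N_a^2}=\frac12\left(1\pm\frac{\gamma_am}{aE}\right),\tag{A4}
$$

$$
\lambda=\frac{2+\gamma_2}{2(1+\gamma_1)}\left[\frac{12\,\Gamma(2\gamma_1+1)}{\Gamma(2\gamma_2+1)}\right]^2(2pR)^{2(\gamma_2-\gamma_1-1)}\left|\frac{\Gamma(\gamma_2+iy)}{\Gamma(\gamma_1+iy)}\right|^2 .\tag{A5}
$$

We normalize $\sum_h|A|^2=1$. Equations (9), (A1), and (A4) then give

$$
\sum_h|B|^2=\lambda,\qquad\sum_hh|A|^2=-\beta,\qquad\sum_hh|B|^2=-\lambda\beta,
$$

$$
\sum_hA^*B=\sqrt\lambda\,K,\qquad 3\sum_hD^*B=\sqrt\lambda\,(U_{-1}K_-+U_1K_+)-\lambda\beta p .
$$

For Hermitian $\chi$ we have $\tilde\chi=i\tilde\chi_i$, and $\chi^{\langle pp\rangle}$ is real. Inserting the helicity sums and Eq. (A3) into Eq. (A2) yields Eqs. (10)–(12), with

$$
c_2=-\tfrac15\lambda p^2+p\,\mathrm{Re}\sum_hh\left(qA^*B-\tfrac35D^*B\right).
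$$

It remains to bound the phase. Equation (A4) gives $\delta_{\mp1}-\delta_{\mp2}=\Delta\pm\varphi$, where $2\varphi=\arctan y'-\arctan(y'/2)$ and

$$
\Delta=\frac12\left(\arctan\frac y{\gamma_1}+\arctan\frac y{\gamma_2}\right)+\int_{\gamma_1+1}^{\gamma_2}\left[\frac\pi2+\mathrm{Im}\,\frac{\Gamma'(x+iy)}{\Gamma(x+iy)}\right]dx .\tag{A6}
$$

Writing $\alpha_{-a}/N_a=\cos\theta_a$, we have

$$
K=e^{i\Delta}\left[\cos(\theta_1-\theta_2)\cos\varphi+i\cos(\theta_1+\theta_2)\sin\varphi\right].\tag{A7}
$$

To first order in $\alpha Z$, $\Delta=3y/4$, $\varphi=y'/4$, and $\cos(\theta_1+\theta_2)=m/E$, which gives Eq. (13).

The imaginary part in Eq. (A6) equals $\sum_{n\ge0}y/[(x+n)^2+y^2]$ and is positive. Since $y>\alpha Z$, for $Z=40$ we obtain

$$
\Delta>\tfrac12\left[\arcsin\alpha Z+\arcsin(\alpha Z/2)\right]+\tfrac\pi2(\gamma_2-\gamma_1-1)=0.256 .
$$

For $T\ge0.5$ MeV one also has $\Delta<0.30$, $0<\varphi<0.043$, and $|\theta_1-\theta_2|<0.01$. Thus $0<\Delta\pm\varphi<\pi/2$, so that $\mathrm{Im}\,K_\pm>0$. Equation (A7) gives $\mathrm{Im}\,K>0.998\sin0.256>0.25$, as used in Eq. (19).

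**References**

[1] J. P. Noordmans, H. W. Wilschut, and R. G. E. Timmermans, Phys. Rev. C **87**, 055502 (2013).

[2] D. Colladay and V. A. Kostelecký, Phys. Rev. D **58**, 116002 (1998).

[3] J. P. Noordmans, H. W. Wilschut, and R. G. E. Timmermans, Phys. Rev. Lett. **111**, 171601 (2013), arXiv:1308.5570.

[4] R. Newman and S. Wiesner, Phys. Rev. D **14**, 1 (1976).

[5] J. D. Ullman, Phys. Rev. D **17**, 1750 (1978).

[6] K. K. Vos, H. W. Wilschut, and R. G. E. Timmermans, "Testing Lorentz invariance in orbital electron capture," arXiv:1502.06473.

[7] K. K. Vos, H. W. Wilschut, and R. G. E. Timmermans, "Concurrent tests of Lorentz invariance in $\beta$-decay experiments," arXiv:1511.05400; see also the review arXiv:1509.04007.

[8] A. Sytema *et al.*, Phys. Rev. C **94**, 025503 (2016), arXiv:1608.03870.

[9] D. L. Anderson, M. Sher, and I. Turan, Phys. Rev. D **70**, 016001 (2004).

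[10] B. Altschul, Phys. Rev. D **88**, 076015 (2013).

[11] J. D. Jackson, S. B. Treiman, and H. W. Wyld, Nucl. Phys. **4**, 206 (1957); C. G. Callan and S. B. Treiman, Phys. Rev. **162**, 1494 (1967).

[12] E. J. Konopinski, *The Theory of Beta Radioactivity* (Clarendon, Oxford, 1966); H. Behrens and W. Bühring, *Electron Radial Wave Functions and Nuclear Beta-Decay* (Clarendon, Oxford, 1982).

[13] W. Bambynek *et al.*, Rev. Mod. Phys. **49**, 77 (1977).

[14] F. T. Arecchi, E. Courtens, R. Gilmore, and H. Thomas, Phys. Rev. A **6**, 2211 (1972).

[15] M. E. Rose, *Relativistic Electron Theory* (Wiley, New York, 1961).
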